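# A short proof of the Egorova–Holzleitner–Teschl theorems on zero-energy scattering and dispersive decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egorova, Holzleitner and Teschl proved two theorems on Schrödinger operators on the line. If the potential has $j+1$ integrable moments, then $j$ derivatives of the scattering matrix lie in the Wiener algebra. If it has three moments and a zero-energy resonance, then the continuous part of the propagator is a rank-one term plus $O(t^{-3/2})$. We give short proofs of both. An elementary Wronskian identity replaces the Marchenko equation and gives one formula for the resonant and non-resonant cases. The decay estimate then follows from $|e^{i\theta}-1|\le|\theta|$. The same argument covers fractional moments.

## 1. Results

Let $H=-d^2/dx^2+V$ on $L^2(\mathbb R)$ with $V$ real. Let $P_{ac}$ be the projection onto the absolutely continuous subspace, and let $T,R_\pm$ be the transmission and reflection coefficients. The space $L^p_\sigma$ has norm $\|(1+|x|)^\sigma\psi\|_{L^p}$.

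For $s\ge0$, let $\mathcal M_s$ be the space of Fourier transforms of complex measures,

$$F(k)=\int_{\mathbb R}e^{ikp}\,d\mu(p),\qquad \|F\|_s:=\int_{\mathbb R}(1+|p|)^s\,d|\mu|(p)<\infty .$$

Let $\mathcal A_s\subset\mathcal M_s$ consist of those $F$ for which $\mu$ is absolutely continuous. Thus $\mathcal A_0$ is the Wiener algebra. Constants $C$ depend only on $V$ and $s$.

**Theorem A.** *Let $s\ge0$ and $V\in L^1_{1+s}$. Then $T-1\in\mathcal A_s$ and $R_\pm\in\mathcal A_s$. In particular, if $V\in L^1_{j+1}$ for an integer $j\ge0$, then*

$$\frac{d^l}{dk^l}(T-1)\in\mathcal A_0,\qquad \frac{d^l}{dk^l}R_\pm\in\mathcal A_0\qquad(0\le l\le j).$$

**Theorem B.** *Let $0\le s\le2$ and $V\in L^1_{1+s}$. Suppose that $Hf_0=0$ has a bounded real solution, normalized by $\lim_{x\to\infty}(f_0(x)^2+f_0(-x)^2)=2$. Then for $t\ne0$ the operator $e^{-itH}P_{ac}$ has a bounded integral kernel, and*

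$$\Big|[e^{-itH}P_{ac}](x,y)-\frac{f_0(x)f_0(y)}{\sqrt{4\pi it}}\Big|\le C\,\frac{(1+|x|+|y|)^s}{|t|^{(1+s)/2}} . \tag{1}$$

*In particular, if $V\in L^1_3$ and $P_0$ is the operator with kernel $f_0(x)f_0(y)$, then*

$$\big\|e^{-itH}P_{ac}-(4\pi it)^{-1/2}P_0\big\|_{L^1_2\to L^\infty_{-2}}\le C|t|^{-3/2}. \tag{2}$$

The two "in particular" statements are Theorems 2.2 and 1.1 of [EHT], with the same hypotheses. Reality of $f_0$ is implicit there; every bounded solution is a constant multiple of a real one.

### Previous results

Guseinov [Gu] and Klaus [Kl] proved that the scattering matrix is continuous at $k=0$ for $V\in L^1_1$; see also Aktosun and Klaus [AK]. Egorova, Kopylova, Marchenko and Teschl [EKMT] extended Guseinov's method to prove Theorem A for $s=0$. They deduced the $L^1\to L^\infty$ decay estimate for $V\in L^1_1$, improving on Goldberg and Schlag [GS].

Goldberg [Go] proved (2) for $V\in L^1_4$, and Mizutani [Mi] obtained asymptotic expansions in time. Egorova, Holzleitner and Teschl [EHT] proved Theorem A for integer $s$ and (2) for $V\in L^1_3$. Their proof, which builds on [EKMT], is the only one I know under these hypotheses.

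The difficulty is that, at a resonance, the Wronskians defining $T$ and $R_\pm$ must be divided by $k$. Direct division costs one moment of $V$. In [EKMT, EHT] that moment is recovered by inverse scattering theory.

### What is new

The contribution is the proof, which removes the following steps.

| Task | In [EHT] and [EKMT] | Here |
|---|---|---|
| Division by $k$ | Estimates for the transformation kernel and its derivative; the Marchenko equation and a bound on its kernel; derivation and solution of a second integral equation | One Wronskian identity (Lemma 2) |
| Formulas for $T,R_\pm$ | A non-resonant case and two resonant cases | One formula, (12) |
| Time decay | Three results on difference quotients; integration by parts in $k$; van der Corput's lemma; termwise estimates of a differentiated difference quotient | A Gaussian integral and a bound on $e^{i\theta}-1$ |

The extension to non-integer $s$ takes no extra work. For example, the remainder in (1) is integrable at $t=\infty$ as soon as $V\in L^1_{2+\varepsilon}$ for some $\varepsilon>0$.

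Several ideas are borrowed. Comparing the Jost solution with the zero-energy solution, at a point where the latter does not vanish, goes back to [Kl, AK]. Lemma 2 can be viewed as an exact form of the small-$k$ expansion of the logarithmic derivative in [AK]. Weighted Fourier norms appear in [Go, Mi]. The use of the scattering relations and the Gaussian integral in Section 4 follows [GS, Go, EKMT]. No result of these papers is assumed: we use only the textbook facts in Section 2.

## 2. Standard facts

For (F1)–(F3), see [DT, §2] and [Te, Chapter 9]. Throughout, $V\in L^1_1$, $k$ is real, a prime denotes $\partial_x$, and $W(f,g)=fg'-f'g$.

**(F1) Jost solutions.** The equation $Hf=k^2f$ has solutions $f_\pm(x,k)=e^{\pm ikx}h_\pm(x,k)$ with $h_\pm\to1$ as $x\to\pm\infty$. They satisfy $f_\pm(x,-k)=\overline{f_\pm(x,k)}$ and

$$h_\pm''\pm2ik\,h_\pm'=Vh_\pm . \tag{3}$$

The function $h_+$ is obtained by iterating the Volterra equation

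$$h_+(x,k)=1+\int_x^\infty \kappa_{y-x}(k)V(y)h_+(y,k)\,dy,\qquad \kappa_r(k)=\int_0^re^{2ikp}\,dp . \tag{4}$$

The function $h_-$ is obtained in the same way after the reflection $x\mapsto-x$.

We write $u_\pm(x)=h_\pm(x,0)$. These are real solutions of $u''=Vu$. Every solution that is bounded near $\pm\infty$ is a multiple of $u_\pm$, because the second solution $u_\pm\int^xu_\pm^{-2}$ grows linearly there.

**(F2) Scattering coefficients.** For $k\ne0$ one has $W(f_-,f_+)\ne0$. The coefficients

$$T=\frac{2ik}{W(f_-,f_+)},\qquad R_\pm=\mp\frac{W(f_\mp,\overline{f_\pm})}{W(f_-,f_+)} \tag{5}$$

satisfy

$$Tf_\mp=R_\pm f_\pm+\overline{f_\pm}. \tag{6}$$

We assume nothing about their behavior as $k\to0$. Their continuous extension to $k=0$ is part of Theorem A.

**(F3) Stone's formula.** Put

$$G_{xy}(k)=G_{yx}(k)=T(k)f_-(x,k)f_+(y,k)\qquad(x\le y).$$

The projection $P_{ac}$ is the spectral projection of $H$ for $(0,\infty)$. For $k>0$, the resolvent $(H-k^2\mp i0)^{-1}$ has kernel $\pm\frac{i}{2k}G_{xy}(\pm k)$. Hence, for $\operatorname{Re}z>0$ and bounded, compactly supported $\varphi,\psi$,

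$$\langle\psi,e^{-zH}P_{ac}\varphi\rangle=\frac1{2\pi}\int_{\mathbb R}e^{-zk^2}\iint\overline{\psi(x)}\,G_{xy}(k)\,\varphi(y)\,dx\,dy\,dk. \tag{7}$$

**(F4) The algebras.** Since $1+|p+q|\le(1+|p|)(1+|q|)$, the space $\mathcal M_s$ is a Banach algebra under pointwise multiplication, and $\mathcal A_s$ is a closed ideal. Complex conjugation is an isometry of both, and $\|e^{ikx}\|_s=(1+|x|)^s$. Since $|F(k)|\le\|F\|_s$, series and Bochner integrals in $\mathcal A_s$ can be evaluated pointwise in $k$.

**(F5) Wiener's lemma.** *If $F\in1+\mathcal A_s$ has no real zero, then $1/F\in1+\mathcal A_s$.*

The case $s=0$ is Wiener's classical lemma [Wi, GRS]. The weighted case is also classical, and follows from it as follows. By density, choose $E\in1+\mathcal A_s$ so close to $1/F$ in $\|\cdot\|_0$ that $Q=1-FE\in\mathcal A_s$ has $\|Q\|_0<1$. The inequality $(1+|p_1+\dots+p_n|)^s\le n^s\sum_i(1+|p_i|)^s$ gives

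$$\|Q^n\|_s\le n^{s+1}\|Q\|_s\|Q\|_0^{\,n-1}.$$

So $1/F=E\sum_{n\ge0}Q^n$ converges in $1+\mathcal A_s$.

## 3. Proof of Theorem A

Let $V\in L^1_{1+s}$. We may assume that

$$u_+(0)\,u_-(0)\ne0 .$$

Indeed, the zeros of $u_\pm$ are isolated, so this holds after replacing $V$ by a translate $V(\cdot+x_0)$. The translation leaves $T$ unchanged, multiplies $R_\pm$ by $e^{\pm2ikx_0}$, and translates $f_0$, $G_{xy}$ and the kernel of the propagator. It therefore affects neither theorem.

The first lemma is the usual Volterra iteration, carried out in $\mathcal A_s$.

**Lemma 1.** *On the half-line $\pm x\ge0$, the map $x\mapsto h_\pm(x,\cdot)-1$ is bounded and continuous with values in $\mathcal A_s$. For each $k$, the function $h_\pm'(\cdot,k)$ is integrable on this half-line and tends to $0$ at $\pm\infty$. In particular, the same holds for $u_\pm'$.*

*Proof.* By reflection it suffices to treat $h_+$. The map $r\mapsto\kappa_r$ is continuous from $[0,\infty)$ to $\mathcal A_s$, and $\|\kappa_r\|_s\le r(1+2r)^s$. So for $0\le x\le y$,

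$$\|\kappa_{y-x}V(y)\|_s\le q(y):=y(1+2y)^s|V(y)|,\qquad q\in L^1(0,\infty).$$

Iterating (4), with $y_0=x$, gives

$$h_+(x,\cdot)-1=\sum_{n\ge1}\ \int_{x\le y_1\le\dots\le y_n}\ \prod_{i=1}^n\kappa_{y_i-y_{i-1}}V(y_i)\;dy_1\cdots dy_n .$$

The $n$th term has $\mathcal A_s$-norm at most $\|q\|_{L^1}^n/n!$, and it is continuous in $x$ by dominated convergence. This proves the first claim.

Differentiating (4) gives, for $x\ge0$,

$$|h_+'(x,k)|=\Big|\int_x^\infty e^{2ik(y-x)}V(y)h_+(y,k)\,dy\Big|\le C\int_x^\infty|V(y)|\,dy .$$

The right side tends to $0$, and it is integrable on $(0,\infty)$ because $V\in L^1_1$. ∎

Put

$$a_\pm(k)=h_\pm(0,k)\in1+\mathcal A_s,\qquad m_\pm=\frac{u_\pm'(0)}{u_\pm(0)}\in\mathbb R .$$

The next lemma is the key step. The factor $k$ comes from the differential equation itself, so no moment is lost.

**Lemma 2.** *There are functions $b_\pm\in\mathcal A_s$ such that*

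$$h_\pm'(0,k)=m_\pm a_\pm(k)\pm2ik\,b_\pm(k),\qquad b_\pm(0)=\frac{1-u_\pm(0)^2}{2u_\pm(0)} . \tag{8}$$

*Proof.* Drop the subscripts. By (3) and $u''=Vu$,

$$(uh'-u'h)'=\mp2ik\,uh'.$$

By Lemma 1, $uh'-u'h$ vanishes at $\pm\infty$. Integrating from $0$ to $\pm\infty$ gives the first identity in (8), with

$$b(k):=\frac1{u(0)}\int_0^{\pm\infty}u(x)h'(x,k)\,dx .$$

At $k=0$ the integrand is $(u^2/2)'$, which gives the second identity. Finally, integration by parts yields

$$b=1-a-\frac1{u(0)}\int_0^{\pm\infty}u'(x)\,\big(h(x,\cdot)-1\big)\,dx .$$

By Lemma 1, $u'$ is integrable and $h(x,\cdot)-1$ is bounded and continuous in $\mathcal A_s$. Hence the integral converges in $\mathcal A_s$, and $b\in\mathcal A_s$. ∎

*Proof of Theorem A.* Let $m=m_+-m_-$. We have $f_\pm(0,k)=a_\pm$ and $f_\pm'(0,k)=\pm ika_\pm+h_\pm'(0,k)$. Evaluating the Wronskians in (5) at $x=0$ and inserting (8), we get

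$$
\begin{aligned}
W(f_-,f_+)&=(2ik+m)\,a_+a_-+2ik\,(a_-b_++a_+b_-),\\
\mp W(f_\mp,\overline{f_\pm})&=-m\,a_\mp\overline{a_\pm}+2ik\,\big(a_\mp\overline{b_\pm}-\overline{a_\pm}\,b_\mp\big).
\end{aligned}\tag{9}
$$

We divide both lines by $2ik+m$. Define

$$\tau(k)=\frac{2ik}{2ik+m},\qquad D=a_+a_-+\tau\,(a_-b_++a_+b_-), \tag{10}$$

where $\tau\equiv1$ if $m=0$. If $m\ne0$, then

$$\tau(k)=1-\int_0^\infty e^{-p}e^{-2ikp/m}\,dp. \tag{11}$$

In either case $\tau\in1+\mathcal A_s$, and hence $D\in1+\mathcal A_s$. For $k\ne0$, equations (5) and (9) give $W(f_-,f_+)=(2ik+m)D$ and

$$T=\frac{\tau}{D},\qquad R_\pm=\frac{(\tau-1)\,a_\mp\overline{a_\pm}+\tau\,\big(a_\mp\overline{b_\pm}-\overline{a_\pm}\,b_\mp\big)}{D}. \tag{12}$$

The function $D$ has no real zero. For $k\ne0$ this follows from (F2). If $m\ne0$, then $D(0)=u_+(0)u_-(0)\ne0$. If $m=0$, then (8) gives

$$D(0)=\frac{u_+(0)^2+u_-(0)^2}{2\,u_+(0)\,u_-(0)}\ne0 . \tag{13}$$

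By Wiener's lemma, $1/D\in1+\mathcal A_s$. The two numerators in (12) lie in $1+\mathcal A_s$ and $\mathcal A_s$ respectively. Hence $T-1\in\mathcal A_s$ and $R_\pm\in\mathcal A_s$.

The statement about derivatives follows by taking $s=j$, since $d^l/dk^l$ multiplies the underlying measure by $(ip)^l$. ∎

## 4. Proof of Theorem B

**Step 1: the norm of $G_{xy}$.** For $x\le y$, the scattering relations (6) give

$$G_{xy}=\begin{cases}
e^{ik(y-x)}\,T\,h_-(x)h_+(y), & x\le0\le y,\\[2pt]
e^{ik(y-x)}\,\overline{h_+(x)}\,h_+(y)+e^{ik(x+y)}R_+h_+(x)h_+(y), & 0\le x\le y,\\[2pt]
e^{ik(y-x)}\,h_-(x)\overline{h_-(y)}+e^{-ik(x+y)}R_-h_-(x)h_-(y), & x\le y\le0 .
\end{cases}$$

By Lemma 1 and Theorem A, every factor other than the exponentials is bounded in $\mathcal M_s$, uniformly in $x$ and $y$. Therefore

$$\|G_{xy}\|_0\le C,\qquad \|G_{xy}\|_s\le C(1+|x|+|y|)^s. \tag{14}$$

Write $G_{xy}(k)=\int e^{ikp}\,d\mu_{xy}(p)$.

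**Step 2: the kernel of the propagator.** For $\operatorname{Re}z>0$, Fubini's theorem and the Gaussian integral give

$$\frac1{2\pi}\int_{\mathbb R}e^{-zk^2}G_{xy}(k)\,dk=\frac1{\sqrt{4\pi z}}\int_{\mathbb R}e^{-p^2/(4z)}\,d\mu_{xy}(p),$$

with the principal square root. Insert this in (7), put $z=\varepsilon+it$, and let $\varepsilon\downarrow0$. The operators $e^{-zH}P_{ac}$ converge strongly to $e^{-itH}P_{ac}$. Dominated convergence applies to the other side, because $|e^{-p^2/(4z)}|\le1$ and $\|G_{xy}\|_0\le C$. Thus

$$[e^{-itH}P_{ac}](x,y)=\frac1{\sqrt{4\pi it}}\int_{\mathbb R}e^{ip^2/(4t)}\,d\mu_{xy}(p). \tag{15}$$

This kernel is bounded by $C|t|^{-1/2}$. So $e^{-itH}P_{ac}$ extends to a bounded operator $L^1\to L^\infty$, and in particular $L^1_2\to L^\infty_{-2}$.

**Step 3: the leading term.** By (F1), $f_0=c_+u_+=c_-u_-$ with real $c_\pm\ne0$. The normalization says that $c_+^2+c_-^2=2$. Since $u_+$ and $u_-$ are proportional, $m=0$. Substituting $u_\pm(0)=f_0(0)/c_\pm$ in (13) gives $D(0)=1/(c_+c_-)$, so $T(0)=c_+c_-$. Hence, for $x\le y$ and then by symmetry for all $x,y$,

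$$\int_{\mathbb R}d\mu_{xy}=G_{xy}(0)=c_-u_-(x)\,c_+u_+(y)=f_0(x)f_0(y). \tag{16}$$

**Step 4: the remainder.** By (15) and (16),

$$[e^{-itH}P_{ac}](x,y)-\frac{f_0(x)f_0(y)}{\sqrt{4\pi it}}=\frac1{\sqrt{4\pi it}}\int_{\mathbb R}\big(e^{ip^2/(4t)}-1\big)\,d\mu_{xy}(p).$$

For real $\theta$ and $0\le s\le2$ we have $|e^{i\theta}-1|\le\min(2,|\theta|)\le2|\theta|^{s/2}$. The right side is therefore at most $|t|^{-(1+s)/2}\|G_{xy}\|_s$ in absolute value, and (14) gives (1).

Taking $s=2$ and using $1+|x|+|y|\le(1+|x|)(1+|y|)$ gives (2). ∎

**Remark (expansions of any order).** Steps 1 and 2 use neither the resonance nor the restriction $s\le2$. For every $s\ge0$, Taylor's formula gives

$$\Big|e^{i\theta}-\sum_{0\le l<s/2}\frac{(i\theta)^l}{l!}\Big|\le2|\theta|^{s/2}.$$

Also $\int p^{2l}\,d\mu_{xy}=(-1)^l\partial_k^{2l}G_{xy}(0)$ for $2l\le s$. Hence (14) and (15) show that, for every $s\ge0$ and every real $V\in L^1_{1+s}$,

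$$\Big|[e^{-itH}P_{ac}](x,y)-\frac1{\sqrt{4\pi it}}\sum_{0\le l<s/2}\frac{\partial_k^{2l}G_{xy}(0)}{l!\,(4it)^l}\Big|\le C\,\frac{(1+|x|+|y|)^s}{|t|^{(1+s)/2}} .$$

This is an expansion of the type studied in [Mi]. For $s=0$ it is the $L^1\to L^\infty$ estimate of [EKMT].

## References

[AK] T. Aktosun and M. Klaus, *Small-energy asymptotics for the Schrödinger equation on the line*, Inverse Problems **17** (2001), 619–632.

[DT] P. Deift and E. Trubowitz, *Inverse scattering on the line*, Comm. Pure Appl. Math. **32** (1979), 121–251.

[EHT] I. Egorova, M. Holzleitner and G. Teschl, *Zero energy scattering for one-dimensional Schrödinger operators and applications to dispersive estimates*, Proc. Amer. Math. Soc. Ser. B **2** (2015), 51–59; arXiv:1504.05744.

[EKMT] I. Egorova, E. Kopylova, V. A. Marchenko and G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, Russian Math. Surveys **71** (2016); arXiv:1411.0021.

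[GRS] I. Gelfand, D. Raikov and G. Shilov, *Commutative Normed Rings*, Chelsea, New York, 1964.

[Go] M. Goldberg, *Transport in the one-dimensional Schrödinger equation*, Proc. Amer. Math. Soc. **135** (2007), 3171–3179; arXiv:math/0606172.

[GS] M. Goldberg and W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. **251** (2004), 157–178; arXiv:math/0306108.

[Gu] I. M. Guseinov, *Continuity of the coefficient of reflection of a one-dimensional Schrödinger equation* (Russian), Differentsial'nye Uravneniya **21** (1985), 1993–1995.

[Kl] M. Klaus, *Low-energy behaviour of the scattering matrix for the Schrödinger equation on the line*, Inverse Problems **4** (1988), 505–512.

[Mi] H. Mizutani, *Dispersive estimates and asymptotic expansions for Schrödinger equations in dimension one*, J. Math. Soc. Japan **63** (2011), 239–261.

[Te] G. Teschl, *Mathematical Methods in Quantum Mechanics; With Applications to Schrödinger Operators*, 2nd ed., Amer. Math. Soc., Providence, 2014.

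[Wi] N. Wiener, *Tauberian theorems*, Ann. of Math. **33** (1932), 1–100.
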